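\documentclass{amsart}
\usepackage{amsmath,amssymb,shuffle}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\QLi}{QLi}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}

\title{The 22-Term Relation and the Depth Conjecture in Odd Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In weight $2k+1$ and depth $k$, Goncharov's depth conjecture predicts two kinds of depth reductions, one for the functional equations of the dilogarithm and one for those of the trilogarithm. We prove for every $k\ge2$ that the second kind follows from the first. Over an algebraically closed field of characteristic zero this determines generators for the kernel of the iterated truncated cobracket in every odd weight. It reduces the conjecture in top depth, including all of weight five, to a five-term formula. We do not prove that formula.
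\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple polylogarithms and their depth}

The multiple polylogarithm
\[
\Li_{n_1,\dots,n_d}(a_1,\dots,a_d)=\sum_{0<m_1<\dots<m_d}\frac{a_1^{m_1}\cdots a_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}
\]
has \emph{weight} $n_1+\dots+n_d$ and \emph{depth} $d$. Functional equations respect the weight but can lower the depth, and it is a basic problem to decide when this happens.

Let $F$ be a field of characteristic zero. Modulo products, multiple polylogarithms with arguments in $F$ form a graded Lie coalgebra $\cL(F)=\bigoplus_n\cL_n(F)$ over $\Q$ \cite{CMRR,MR}. Let $\cD_d$ be the span of those of depth at most $d$. Let $\overline\Delta$ be the cobracket with the terms involving $\cL_1$ omitted. Goncharov's \emph{depth conjecture} \cite[Conjecture~7.6]{Gon01} states that $\cD_d$ is the kernel of the $d$-fold iterate $\overline\Delta^{[d]}$.

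\subsection{Known depth reductions}

Rudenko \cite{Rud} proved that every element of $\cL_n$ has depth at most $k=\lfloor n/2\rfloor$. The first remaining assertion in weight $n$, which we call the conjecture \emph{in top depth}, is
\begin{equation}\label{top}
\ker\big(\overline\Delta^{[k-1]}|_{\cL_n}\big)=\cD_{k-1}\cL_n .
\end{equation}

For $n=2k$ the iterated cobracket involves only dilogarithms, and \eqref{top} amounts to a five-term formula \cite[Conjecture~1.3]{MR}. In weight four this is a theorem of Gangl \cite{Gangl}, reproved by Goncharov and Rudenko \cite{GR}. In weight six it is due to Matveiakin and Rudenko \cite{MR} together with Charlton \cite{Ch24}.

For $n=2k+1$ one factor of the iterated cobracket is a trilogarithm. Then \eqref{top} also demands a reduction for every functional equation of $\Li_3$, in particular for Goncharov's 22-term relation \cite{Gon95}. In weight five, the relevant function is
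\[
I^+_{4,1}(x,y)=\tfrac12\big(I_{4,1}(x,y)+I_{4,1}(x,y^{-1})\big),\qquad I_{4,1}(x,y)=I(0;x,0,0,0,y;1).
\]
Modulo $\Li_5$ it should behave like $\Li_2$ in $x$ and like $\Li_3$ in $y$. Special functional equations were treated in \cite{ChPhD,CGRgr}, and the five-term relation for the Nielsen polylogarithm $S_{3,2}$, which corresponds to $y=1$, was proved in \cite{CGRn}. To our knowledge, neither the general five-term relation in $x$ nor the 22-term relation in $y$ has been proved, and no implication between them was known.

\subsection{The kernel of the cobracket in odd weight}

Let $W(F)$ be the $\Q$-vector space on symbols $\{x\}$, $x\in\mathbb P^1(F)$, with $\{0\}=\{\infty\}=0$. Write $\{x\}_m=\Li_m(x)\in\cL_m(F)$. The map $W(F)\to\cL_2(F)$ is surjective. Its kernel $R_2(F)$ is spanned by the five-term relations and their degenerations \cite[Section~2.2]{MR}.

Fix $k\ge2$ and put
\[
G(a_1,\dots,a_k)=\Li_{k+1;1,\dots,1}(a_1,\dots,a_k)\in\cL_{2k+1}(F),
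\]
in the notation recalled in \eqref{Li}. Extend $G$ multilinearly to $W(F)^{\otimes k}$. Let $\cV_k(F)$ be the span of the \emph{five-term elements} $G(u_1,\dots,u_k)$, in which one argument is of the form $\{y\}+\{y^{-1}\}$ and another lies in $R_2(F)$.

\begin{Theorem}\label{main}
Let $k\ge 2$ and let $F$ be a field of characteristic zero.
\begin{enumerate}
\item Modulo $\cD_{k-1}+\cV_k$, the function
\[
y\longmapsto G(a_1,\dots,a_{k-1},y)+G(a_1,\dots,a_{k-1},y^{-1})
\]
satisfies the three-term and the $22$-term relations of the trilogarithm.
\item If $F$ is algebraically closed, the iterated truncated cobracket gives an exact sequence
\[
0\to\cD_{k-1}\cL_{2k+1}(F)+\cV_k(F)\to\cL_{2k+1}(F)\to\cL_2(F)^{\otimes(k-1)}\otimes\cL_3(F)\to0 .
\]
In particular, \eqref{top} holds for $n=2k+1$ if and only if $\cV_k(F)\subset\cD_{k-1}$.
\end{enumerate}
\end{Theorem}

The inclusion $\cV_k\subset\cD_{k-1}$ remains open, already for $k=2$, so the theorem does not settle \eqref{top}. It shows that the trilogarithm contributes no further obstruction.

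Section~\ref{review} collects the results that we quote. In Section~\ref{inverse} we construct a candidate inverse of the iterated cobracket and prove the three-term relation. Section~\ref{22} proves the 22-term relation, by showing that its defect would be a periodic solution of the five-term equation. Section~\ref{end} completes the proof of Theorem~\ref{main} and gives two consequences.

\section{Review of the Lie coalgebra of multiple polylogarithms}\label{review}

\subsection{Correlators, depth and specialisation}

We follow \cite{CMRR,MR}; see also \cite[Section~2]{Ch24}. The space $\cL_n(F)$ is spanned by correlators $\Cor(x_0,\dots,x_n)$ with $x_i\in F$. They are cyclically symmetric, and reversing the arguments multiplies them by $(-1)^{n+1}$. For $n\ge2$ they are invariant under affine transformations and vanish when $n$ of the arguments coincide. The cobracket is
\begin{equation}\label{cobr}
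\Delta\Cor(x_0,\dots,x_n)=\sum_{\rm cyc}\sum_{i=1}^{n-1}\Cor(x_0,x_1,\dots,x_i)\wedge\Cor(x_0,x_{i+1},\dots,x_n).
\end{equation}

For $a\in\mathbb P^1(F)$ and $n\ge2$ there is a linear \emph{specialisation} $\Sp_{t\to a}\colon\cL_n(F(t))\to\cL_n(F)$. To specialise a correlator, one makes an affine change of coordinate after which its arguments have finite limits, not all equal, and passes to these limits. The defining relations of $\cL_n(F)$, apart from the elementary symmetries, are the elements
\begin{equation}\label{rel}
\Sp_{t\to0}Z-\Sp_{t\to\infty}Z,
\end{equation}
where $Z$ is a combination of tuples over $F(t)$ with zero cobracket. We always specialise one variable at a time. In this way an identity in independent variables yields identities over every $F$.

Put $z_0=1$ and $z_j=a_1\cdots a_j$, and let $0^m$ denote $m$ zeros. Then
\begin{equation}\label{Li}
\begin{split}
\Li_{n_0;n_1,\dots,n_d}(a_1,\dots,a_d)=(-1)^d\big(&\Cor(0^{n_0},z_0,0^{n_1-1},\dots,z_{d-1},0^{n_d-1},z_d)\\
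-&\Cor(0^{n_0},z_0,0^{n_1-1},\dots,z_{d-1},0^{n_d-1},0)\big).
\end{split}
\end{equation}
Thus $\cD_d$ is spanned by the correlators with at most $d+1$ non-zero arguments, and it is stable under specialisation. Modulo $\cD_{k-1}$ the function $G$ has the following properties.
\begin{enumerate}
\item[(G1)] It specialises argument by argument. Indeed, if some $a_j$ tends to $0$ or $\infty$, then after rescaling some $z_j$ tends to $0$, and the depth drops.
\item[(G2)] It vanishes on non-trivial shuffle products. This is the quasi-shuffle relation; see \cite[Proposition~3.10]{Rud} and \cite{CMRR}.
\item[(G3)] $G(a_1^{-1},\dots,a_k^{-1})=(-1)^{k-1}G(a_1,\dots,a_k)$. Indeed, reversing the correlator gives $G(a_1^{-1},\dots,a_k^{-1})=G(a_k,\dots,a_1)$, and by (G2) reversing a word multiplies $G$ by $(-1)^{k-1}$.
\end{enumerate}

\subsection{Quadrangular polylogarithms}

We use the cross-ratio
\[
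[a,b,c,d]=\frac{(a-b)(c-d)}{(b-c)(d-a)},\qquad \{a,b,c,d\}:=\{[a,b,c,d]\}.
\]
Rudenko's quadrangular polylogarithm is
\begin{equation}\label{QLi}
\QLi_n(x_0,\dots,x_{2d+1})=(-1)^{d+1}\sum(-1)^{\#\{j\,:\,i_j\text{ even}\}}\Cor(x_{i_0},\dots,x_{i_n}).
\end{equation}
The sum runs over the sequences $i_0\le\dots\le i_n$ that repeat no even index and meet every pair $\{2i,2i+1\}$.

Consider a polygon with vertices $0,\dots,2d+1$, and a dissection $Q$ of it into $d$ quadrilaterals, called \emph{cells}. The vertices of each cell alternate in parity. The \emph{letter} of the cell $p<q<r<s$ is $[x_p,x_q,x_r,x_s]^{(-1)^p}$, and its \emph{sign} is $(-1)^p$. Let $\operatorname{sgn}Q$ be the product of these signs.

Root the dual tree of $Q$ at the cell containing the side $(2d+1,0)$. An ordering of the cells is \emph{admissible} if every cell precedes its parent. A \emph{cell product} is the product of the letters of a non-empty set of cells of one $Q$. We need the following form of the quadrangulation formula.

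\begin{Theorem}[{Rudenko \cite[Theorem~1.2]{Rud}; see also \cite{MR} and \cite[Section~3]{Ch24}}]\label{quad}
For $n\ge d$,
\[
\pm\QLi_n(x_0,\dots,x_{2d+1})=\sum_Q\operatorname{sgn}Q\sum\Li_{n-d;1,\dots,1}(a_1,\dots,a_d)+\cdots .
\]
The inner sum runs over the sequences of letters given by the admissible orderings. The omitted terms are multiple polylogarithms of depth less than $d$. The arguments of each of them are the cell products of disjoint sets of cells of one $Q$.
\end{Theorem}

\begin{Corollary}\label{span}
Let $x_0,\dots,x_{2k+1}$ be taken from a set of independent variables, with repetitions allowed. Modulo $\cD_{k-1}$, the correlator $\Cor(x_0,\dots,x_{2k+1})$ is a combination of terms $G(a_1,\dots,a_k)$. Here the $a_j$ are the letters of a quadrangulation of a polygon whose $i$th vertex has the value $x_i$ or $\infty$. A cell with a repeated value has letter $0$, $1$ or $\infty$.
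\end{Corollary}

\begin{proof}
Suppose first that the $x_i$ are distinct. Take the alternating sum of $\QLi_{2k+1}(x_0,\dots,x_{2k+1})$ over all ways of replacing some of the $x_i$ by new variables $y_i$. In \eqref{QLi} only the sequence containing every index survives. Now send the $y_i$ to $\infty$ one at a time. Every correlator containing a $y_i$ tends to zero, so the limit is $\pm\Cor(x_0,\dots,x_{2k+1})$. Apply Theorem~\ref{quad} and (G1). Repeated values are obtained by further specialisation.
\end{proof}

\subsection{Weights two and three}

In weight two, $\Cor(a,b,c)=\{[\infty,a,b,c]\}_2$.

Let $W^+(F)$ be the quotient of $W(F)$ by the relations $\{x\}=\{x^{-1}\}$. Let $T(F)$ be the quotient of $W^+(F)$ by the three-term elements
\[
\theta(x)=\{x\}+\{1-x\}+\{1-x^{-1}\}-\{1\}.
\]
The trilogarithm induces a map $T(F)\to\cL_3(F)$. Under this map $\Cor(a,b,c,d)$ is the image of
\begin{align*}
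\pi(a,b,c,d)={}&\{\infty,b,c,d\}+\{a,\infty,c,d\}+\{a,b,\infty,d\}+\{a,b,c,\infty\}\\
&-\{a,b,c,d\}-\{1\}.
\end{align*}
This classical formula (cf.~\cite[Section~1.2]{GR}) is also the case $k=1$ of the preceding proof. We omit terms with three equal entries, and put $\pi(a,a,a,a)=0$.

The map $\pi$ is dihedrally symmetric and affine invariant. It commutes with specialisation: when three arguments collide, the two indeterminate cross-ratios have the same limit and cancel. In $T(F)$ we have
\begin{equation}\label{pi0}
\pi(0,0,0,z)=0,\qquad \pi(0,0,z,z')=-\{z'/z\},\qquad \pi(0,z,0,z')=2\{z'/z\},
\end{equation}
and
\begin{equation}\label{pi1}
\pi(0,x,1,y)=\nu(x,y)+\{y/x\}+\{1-x^{-1}\}+\{1-y^{-1}\}-\{1\},
\end{equation}
where
\begin{equation}\label{nu}
\nu(x,y):=\Big\{\frac{1-y}{1-x}\Big\}-\Big\{\frac{1-y^{-1}}{1-x^{-1}}\Big\}=\nu(y,x)=-\nu(x^{-1},y^{-1}).
\end{equation}

For six distinct points $x_i$, $i\in\mathbb Z/6$, put $c_i=[x_i,x_{i+1},x_{i+2},x_{i+3}]$ and
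\begin{equation}\label{R}
\begin{split}
\sR(x_0,\dots,x_5)={}&\sum_{i=0}^2\big(\pi(0,c_i,1,c_{i+3})-\{x_i,x_{i+1},x_{i+3},x_{i+4}\}\big)\\
&+\sum_{i=0}^5\{x_i,x_{i+2},x_{i+3},x_{i+4}\}-2\{c_0/c_3\}.
\end{split}
\end{equation}
This element of $T(F)$ is projectively and dihedrally invariant. It is the 22-term relation in the form $\mathbf Q_3$ of \cite[Section~1.2]{GR}, and it vanishes in $\cL_3(F)$. By loc.\ cit., the quotient of $T(F)$ by the elements \eqref{R} and their specialisations is Goncharov's group $B_3(F)$.

\begin{Theorem}[{Kupers--Rudenko--Sierra \cite[Theorems~B and~C.c]{KRS}}]\label{KRS}
There is a natural exact sequence
\[
K_4^{(2)}(F)_\Q\otimes F^\times\to K_5^{(3)}(F)_\Q\to\ker\big(B_3(F)\to\cL_2(F)\otimes F^\times\big)\to0 .
\]
Here the first map is the product, and the map on $B_3(F)$ is $\{x\}\mapsto\{x\}_2\otimes x$.
\end{Theorem}

This theorem is used only for part (2) of Theorem~\ref{main}.

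\section{Inverting the iterated cobracket}\label{inverse}

\subsection{The Dynkin operator and the cobracket}

Let $v$ and $w$ be words, let $y$ be a marked letter, and let $\widetilde w$ be the reverse of $w$. Put
\[
\sD(v\,|\,y\,|\,w)=(-1)^{|w|}(v\shuffle\widetilde w)\otimes y .
\]
This is the Dynkin operator for the derivation that counts marked letters (see \cite{Reu} and \cite[Section~2]{CDG}). Explicitly,
\[
\sD(v\,|\,y\,|\,w)=\sum_{w=w'w''}(-1)^{|w''|}(vyw')\shuffle\widetilde{w''},
\]
because the words on the right that end in a letter of $w$ cancel in pairs. Hence
\begin{equation}\label{dynkin}
vyw\equiv\sD(v\,|\,y\,|\,w)\quad\text{modulo non-trivial shuffle products.}
\end{equation}
In what follows, an unmarked letter $a$ inside $\sD$ stands for $\{a\}_2$. We abbreviate $M=\cL_2^{\otimes(k-1)}$.

By \eqref{cobr}, for $n\ge5$ the component of the cobracket in $\cL_2\otimes\cL_{n-2}$ is, up to sign,
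\begin{align*}
\partial\Cor(x_0,\dots,x_n)=\sum_{i\in\mathbb Z/(n+1)}&\big(\Cor(x_i,x_{i+1},x_{i+2})-\Cor(x_{i-1},x_i,x_{i+1})\big)\\
&\otimes\Cor(\dots,\widehat{x_i},\widehat{x_{i+1}},\dots).
\end{align*}
Put $\sigma=\partial^{k-1}\colon\cL_{2k+1}\to M\otimes\cL_3$, where $\partial$ always acts on the last factor.

The map $\sigma$ has the same kernel as $\overline\Delta^{[k-1]}$. Indeed, a decomposition of $2k+1$ into $k$ parts $\ge2$ has exactly one part equal to $3$. Lie monomials with one marked letter are spanned by the right-normed brackets ending in that letter.

We may also apply $\partial^{k-1}$ to a tuple and then apply $\pi$ to the remaining quadruples. This defines a lift $\widetilde\sigma$ of $\sigma$, from combinations of tuples to $M\otimes T$. We apply it to polylogarithms through \eqref{Li}.

\begin{Lemma}\label{sigma}
\leavevmode
\begin{enumerate}
\item $\widetilde\sigma$ vanishes on tuples with at most $k$ non-zero entries. On a tuple with $k+1$ non-zero entries, its last factors are ratios $\{z'/z\}$ of these entries.
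\item $\displaystyle\widetilde\sigma\,G(a_1,\dots,a_k)=\sum_{i=1}^k\sD(a_1\cdots a_{i-1}\,|\,\{a_i\}\,|\,a_{i+1}\cdots a_k)$.
\item Up to terms whose last factor is $\{w\}$, with $w$ a product of consecutive $a_j$,
\[
\widetilde\sigma\Li_{k;1,\dots,1}(a_1,\dots,a_{k+1})=\sum_{i=1}^{k}\sD\big(a_1\cdots a_{i-1}\,|\,\pi(0,a_i^{-1},1,a_{i+1})\,|\,a_{i+2}\cdots a_{k+1}\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The deletion of two adjacent zeros has coefficient zero. So each application of $\partial$ deletes at least one non-zero entry, and (1) follows from \eqref{pi0}.

For $p\ge2$, up to terms in which two non-zero entries are deleted,
\begin{align*}
\partial\Cor(0^p,z_0,\dots,z_d)={}&-\{a_1\}_2\otimes\Cor(0^{p-1},z_1,\dots,z_d)\\
&+\{a_d\}_2\otimes\Cor(0^{p-1},z_0,\dots,z_{d-1}).
\end{align*}
Iterating this gives the sums in (2) and (3). The neglected terms end in quadruples with at most one non-zero entry in (2), and at most two in (3). These are given by \eqref{pi0}.
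\end{proof}

\subsection{Definition of the inverse}

Put $y^\pm=\frac12(\{y\}\pm\{y^{-1}\})$, and note that $y^+\in R_2$.

\begin{Definition}
Let $\cE(F)=\cL_{2k+1}(F)/(\cD_{k-1}+\cV_k)$. Define $h\colon M\otimes W^+\to\cE$ by
\[
h\big(\{a_1\}_2\otimes\dots\otimes\{a_{k-1}\}_2\otimes\{y\}\big)=G(a_1,\dots,a_{k-1},y^+).
\]
\end{Definition}

The map $h$ is well defined by the definition of $\cV_k$. Since $R_2$ is stable under specialisation, (G1) shows that specialisation descends to $\cE$ and commutes with $h$. By Lemma~\ref{sigma}(1) and (2), $\sigma$ descends to $\cE$, and
\begin{equation}\label{section}
\sigma h\text{ is the natural map }M\otimes W^+\to M\otimes\cL_3 .
\end{equation}

\begin{Lemma}\label{Gh}
In $\cE$ we have
\[
G(a_1,\dots,a_k)=\sum_{i=1}^k h\,\sD(a_1\cdots a_{i-1}\,|\,\{a_i\}\,|\,a_{i+1}\cdots a_k).
\]
\end{Lemma}

\begin{proof}
Expand $\{a_i\}=a_i^++a_i^-$. Terms with two plus signs lie in $\cV_k$. The term with no plus sign vanishes by (G3). Hence $G(a_1,\dots,a_k)=\sum_iG(a_1,\dots,a_i^+,\dots,a_k)$. Now use (G2) and \eqref{dynkin}.
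\end{proof}

\subsection{Linear independence of trilogarithms}

Let $K=\Q(x_0,\dots,x_{2d+1})$. Let $U\subset T(K)$ be spanned by $\{1\}$, by the cross-ratios of the points $x_0,\dots,x_{2d+1},\infty$, and by the cell products.

\begin{Lemma}\label{indep}
The map $U\to\cL_3(K)$ is injective.
\end{Lemma}

\begin{proof}
Let $u$ lie in the kernel. Its symbol vanishes, where the symbol of $\{w\}$ is $((1-w)\wedge w)\otimes w$.

\emph{Cell products.} Put $t_a=1/x_a$ for even $a$. A cell product has the form
\[
w=\prod_{a\text{ even},\ b\text{ odd}}(1-t_ax_b)^{e_{ab}} .
\]
A diagonal has opposite exponents in its two cells. So the matrix $e$ has entries $0,\pm1$. It has zero row and column sums and is supported on non-crossing chords. If $e$ has rank one, its support is a complete bipartite graph without crossings, hence a quadrilateral, and $w$ is a cross-ratio.

Suppose that $e$ has rank at least two. Along the locus $t=0$ we have
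\[
w=1,\qquad dw=-\sum_{a,b}e_{ab}x_b\,dt_a\ne0 .
\]
So exactly one prime divisor $P_w$ of $1-w$ contains this locus, and its tangent hyperplane at the generic point is given by the vector $ex$. Since the direction of $ex$ varies with $x$, the divisor $P_w$ is not of the form $x_i=x_j$ or $x_i=\infty$.

If another cell product $w'$ equals $1$ on $P_w$, then $e'x$ is proportional to $ex$ for generic $x$. As $e$ has rank at least two, $e'$ is then a multiple of $e$, so $w'=w^{\pm1}$. Contracting the symbol of $u$ with the valuation of $P_w$ therefore leaves $\pm c\,w\otimes w$, where $c$ is the coefficient of $\{w\}$ in $u$. Hence $c=0$.

\emph{Cross-ratios.} Modulo $\{1\}$, the cross-ratios of four given points span a space of dimension at most two. Let $x$ be one of the variables, and take divisors with respect to $x$ in the symbol. This maps the space belonging to the points $x,p,q,r$ isomorphically onto the space of tensors
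\[
\big((p)\wedge(q)+(q)\wedge(r)+(r)\wedge(p)\big)\otimes\big(c_p(p)+c_q(q)+c_r(r)\big),\qquad c_p+c_q+c_r=0 .
\]
No other set of four points contributes to $((q)\wedge(r))\otimes(p)$. So all the coefficients $c_p$ vanish.

Thus $u$ is a multiple of $\{1\}$. Finally $\{1\}_3\ne0$, since its Hodge realisation has a period that is a non-zero multiple of $\zeta(3)$.
\end{proof}

\subsection{The three-term relation}

\begin{Proposition}\label{three}
The map $h$ factors through $M\otimes T$.
\end{Proposition}

\begin{proof}
Let $a_1,\dots,a_k$ be independent. Apply Corollary~\ref{span}, after an affine change of coordinate, to
\[
G(a_1,\dots,a_k)=(-1)^k\Cor(0^{k+1},z_0,\dots,z_k)\quad\text{in }\cE .
\]
Rewrite the left side and all the resulting terms by Lemma~\ref{Gh}. This gives a relation $h(\xi)=0$ with $\xi\in M\otimes W^+$. We determine the last factors coming from the right side.

Since $\{1\}_2=0$, a quadrangulation in which some cell has a repeated value contributes only the last factor $\{1\}$. Suppose that no cell has a repeated value. The first $k+1$ vertices have values in $\{0,\infty\}$, so the $k$ sides between them lie in different cells. The quadrangulation is then a ladder, whose cells have values $0,\infty,z_{j-1},z_j$ with $0$ and $\infty$ adjacent. In $W^+$ the letter of such a cell is $\{1-a_j\}$ or $\{1-a_j^{-1}\}$.

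By \eqref{section} and Lemma~\ref{indep}, $\xi$ vanishes in $M\otimes T$. Hence $\xi=\sum_j\beta_j\otimes\theta(a_j)$. Here $\beta_j$ is the coefficient of $\{a_j\}$, which comes from the left side alone. Thus
\[
\sum_{j=1}^k h\,\sD(a_1\cdots a_{j-1}\,|\,\theta(a_j)\,|\,a_{j+1}\cdots a_k)=0 .
\]
Replacing $a_k$ by $a_k^{-1}$ fixes the term $j=k$ and changes the sign of all the others. So the term $j=k$ vanishes, which is the assertion.
\end{proof}

\begin{Corollary}\label{corr}
For all $x_0,\dots,x_{2k+1}\in F$,
\[
\Cor(x_0,\dots,x_{2k+1})=h\,\widetilde\sigma(x_0,\dots,x_{2k+1})\quad\text{in }\cE(F).
\]
\end{Corollary}

\begin{proof}
We may assume that the distinct values among the $x_i$ are independent variables, and then specialise them to distinct elements of $F$. By Corollary~\ref{span} and Lemma~\ref{Gh}, the correlator equals $h(\xi)$ with $\xi\in M\otimes U$. Both $\xi$ and $\widetilde\sigma(x_0,\dots,x_{2k+1})$ lie in $M\otimes U$ and lift $\sigma\Cor(x_0,\dots,x_{2k+1})$. They are equal by Lemma~\ref{indep}.
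\end{proof}

\section{The 22-term relation}\label{22}

\subsection{A sum over dissections}

\begin{Proposition}\label{diss}
For independent $x_0,\dots,x_{2k+3}$ we have
\[
\sum_S h\big(\tau_S\otimes\sR(H_S)\big)=0 .
\]
Here $S$ runs over the dissections of the $(2k+4)$-gon into one hexagon $H_S$ and $k-1$ quadrilaterals. The element $\tau_S\in M$ is a signed sum of tensors, each formed from the letters of these quadrilaterals in some order. If the dual tree of $S$ is a path with $H_S$ as its root and one of its ends, then $\tau_S$ is, up to sign, a single such tensor.
\end{Proposition}

\begin{proof}
Take Theorem~\ref{quad} with $n=2k+1$ and $d=k+1$. Let $E$ be its right side minus its left side, viewed as a combination of tuples. Then $h\widetilde\sigma E=0$ by Corollary~\ref{corr}, and $\widetilde\sigma E$ vanishes in $M\otimes\cL_3$.

We compute $\widetilde\sigma E$ modulo $M\otimes U$. The quadrangular polylogarithm contributes nothing, by the definition of $\pi$. The terms of lower depth contribute nothing, by Lemma~\ref{sigma}(1). By Lemma~\ref{sigma}(3) and \eqref{pi1}, each admissible ordering of each $Q$ contributes
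\[
\operatorname{sgn}Q\sum_{i=1}^k\sD\big(a_1\cdots a_{i-1}\,|\,\nu(a_i^{-1},a_{i+1})\,|\,a_{i+2}\cdots a_{k+1}\big).
\]

Suppose that the $(i+1)$st cell is not the parent of the $i$th. Exchanging the two cells gives another admissible ordering, and the two terms cancel by \eqref{nu}.

Otherwise the two cells form a hexagon. Merging them gives a dissection $S$ together with an admissible ordering of its cells. Conversely, such a pair arises from each of the three quadrangulations of $H_S$. Let $c_0,\dots,c_5$ be the cross-ratios of $H_S$, as in \eqref{R}. If the first vertex of $H_S$ is even, the three marked letters add up, with their signs, to
\[
\nu(c_0^{-1},c_3^{-1})-\nu(c_1,c_4)+\nu(c_2^{-1},c_5^{-1})=-\sum_{i=0}^2\nu(c_i,c_{i+3})\equiv-\sR(H_S)\pmod U.
\]
If the first vertex is odd, all letters are inverted and the sum changes sign.

Thus $\widetilde\sigma E-\sum_S\tau_S\otimes\sR(H_S)$ lies in $M\otimes U$, with $\tau_S$ as stated. It vanishes in $M\otimes\cL_3$, so it is zero by Lemma~\ref{indep}.
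\end{proof}

\subsection{Dependence on a single vertex}

As in \cite{Ch24,GR,MR}, we shorten the relation by letting vertices collide. Call a map $\ell\colon\cL_2\to\cE$ \emph{elementary over $K$} if it has the form
\[
\ell(u)=\sum\pm h(\dots\otimes u\otimes\cdots),
\]
where the sum is finite and all entries other than $u$ are defined over $K$. Such a map makes sense over every extension of $K$, and commutes with specialisation in variables independent of $K$.

\begin{Proposition}\label{ear}
Let $x_0,\dots,x_5,y_1,\dots,y_{k-1}$ be independent, and put $\beta=\{y_1\}_2\otimes\dots\otimes\{y_{k-1}\}_2$. Then
\[
h\big(\beta\otimes\sR(x_0,\dots,x_5)\big)=\ell\big(\{[x_0,x_1,x_2,x_3]\}_2\big),
\]
where $\ell$ is elementary over the field generated by all the variables except $x_1$.
\end{Proposition}

\begin{proof}
We first note that $\sR$ specialises to $0$ in $T$ when two vertices at distance two collide. By symmetry take $x_0=x_2=\infty$, and normalise $(x_1,x_3,x_4,x_5)=(1,x,0,y)$. Then $c_0=c_5=1$, $c_1=x$, $c_4=y$ and $c_3=c_2^{-1}=x/y$. Every symbol in \eqref{R} becomes $0$, $\{1\}$ or a cross-ratio of $\infty,0,1,x,y$. So the claim follows from Lemma~\ref{indep}.

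In Proposition~\ref{diss}, identify the $k$ vertices with indices $2,4,\dots,2k$, one at a time. Write the resulting polygon as
\[
(r,\ b_0,e,b_1,e,\dots,e,b_k,\ p,q).
\]
A quadrilateral with two vertices $e$ has letter $1$, and a hexagon with two vertices $e$ has $\sR=0$. So in a surviving dissection each of the $k$ cells has at most one vertex $e$. As there are $k$ such vertices, each lies in exactly one cell. The $j$th cell therefore contains $b_{j-1},e,b_j$.

The only other even vertices are $r$ and $p$, and the hexagon must contain both. Hence there are $k$ surviving dissections $S_1,\dots,S_k$. The cells of $S_i$ are
\[
(r,b_{j-1},e,b_j)\ \ (j<i),\qquad (r,b_{i-1},e,b_i,p,q),\qquad (b_{j-1},e,b_j,p)\ \ (j>i).
\]

Put $(r,b_0,e,b_1,p,q)=(x_0,\dots,x_5)$. The dual tree of $S_1$ is a path rooted at the hexagon. The letters of its quadrilaterals can be prescribed by solving successively for $b_2,\dots,b_k$, and this does not involve $b_0$. So we can make the term of $S_1$ equal to $\pm h(\beta\otimes\sR(x_0,\dots,x_5))$. For $i>1$, the variable $b_0=x_1$ enters the term of $S_i$ only through the factor $\{[x_0,x_1,x_2,x_3]\}_2$.
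\end{proof}

\subsection{Periodic solutions of the five-term equation}

\begin{Lemma}\label{period}
Let $\ell$ be elementary over $K$ and put $\phi(s)=\ell(\{s\}_2)$. Suppose that $\phi(s+\omega)=\phi(s)$ for some $\omega\in K^\times$ and an indeterminate $s$. Then $\phi(s)=0$.
\end{Lemma}

\begin{proof}
Let $v$ be a second indeterminate. The five-term relation for the points $\infty,0,v,1,s$ gives
\[
\phi(s)=\phi\Big(\frac sv\Big)+\phi\Big(\frac{s-v}{1-v}\Big)+\phi(v).
\]
As functions of $s$, the first term on the right has period $\omega v$, the second has period $\omega(1-v)$, and the third is constant. The product of the two corresponding difference operators therefore annihilates $\phi$. Using the period $\omega$ once more, we obtain
\[
2\phi(s)=\phi(s+\omega v)+\phi(s-\omega v).
\]
Specialise $v\to\infty$. The right side tends to zero because $\{\infty\}_2=0$.
\end{proof}

\begin{Proposition}\label{B3}
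The map $h$ factors through $M\otimes B_3$.
\end{Proposition}

\begin{proof}
Consider $h(\beta\otimes\sR(x_0,\dots,x_5))$ as a function of $x_1$. Choose a coordinate in which $(x_0,x_1,x_2,x_3,x_5)=(0,s,\infty,1,\lambda)$, and call this function $\phi(s)$. Let $K$ be the field generated by the variables other than $x_1$.

Apply Proposition~\ref{ear} to the given hexagon and to its reflection $(x_2,x_1,x_0,x_5,x_4,x_3)$, which has the same $\sR$. This gives
\[
\phi(s)=\ell(\{s\}_2)=\ell'(\{s/\lambda\}_2)
\]
with $\ell$ and $\ell'$ elementary over $K$. Since $\{1-x\}_2=-\{x\}_2$, we find
\[
\phi(1-s)=-\phi(s)=\phi(\lambda-s).
\]
So $\phi$ has period $\lambda-1$, and it vanishes by Lemma~\ref{period}. Specialising, we see that $h(\beta\otimes\sR)=0$ over any $F$, for every $\beta\in M$ and every specialisation of $\sR$.
\end{proof}

\section{Proof of the main theorem and consequences}\label{end}

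\subsection{Proof of Theorem~\ref{main}}

Part (1) is Propositions~\ref{three} and~\ref{B3}.

For part (2), let $F$ be algebraically closed. By localisation and homotopy invariance, $K_5^{(3)}(F(t))_\Q$ is spanned by $K_5^{(3)}(F)_\Q$ and the products $K_4^{(2)}(F)_\Q\cdot(t-a)$ with $a\in F$. By Theorem~\ref{KRS}, every element of $B_3(F(t))$ with zero cobracket therefore comes from $B_3(F)$.

Let $Z$ be as in \eqref{rel}, with $n=3$. Then $\pi Z$ has zero cobracket, so it equals some $c\in B_3(F)$ in $B_3(F(t))$. For $\beta\in\cL_2(F)^{\otimes(k-1)}$, Proposition~\ref{B3} gives
\[
h(\beta\otimes\pi Z)=h(\beta\otimes c)\quad\text{in }\cE(F(t)).
\]
Both $h$ and $\pi$ commute with specialisation. Hence $h(\beta\otimes\pi(\,\cdot\,))$ vanishes on the relation \eqref{rel}.

It follows that $h\circ(1\otimes\pi)$ descends to a map $\overline h\colon M\otimes\cL_3(F)\to\cE(F)$. By Corollary~\ref{corr}, $\overline h\sigma$ is the identity. So $\sigma$ is injective on $\cE(F)$. It is surjective by \eqref{section}. \qed

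\subsection{Weight five}

Modulo depth one we have $I_{4,1}(x,y)=\Cor(0,0,0,y,1,x)=-G(x,y^{-1})$. Hence $I_{4,1}^+(x,y)=-G(x,y^+)$, and the case $k=2$ of the theorem reads as follows.

\begin{Corollary}
Let $F$ be algebraically closed of characteristic zero. The kernel of $\overline\Delta$ on $\cL_5(F)$ is spanned by the $\Li_5(x)$ and the $I^+_{4,1}(u,y)$ with $u\in R_2(F)$. Thus the depth conjecture holds in weight five if and only if $I_{4,1}^+(x,y)$ satisfies the five-term relation in $x$, with its degenerations, modulo $\Li_5$.
\end{Corollary}

\subsection{Even weight}

The five-term elements also control the preceding weight.

\begin{Corollary}
Suppose that $\cV_k\subset\cD_{k-1}$ over every field of characteristic zero. Then, over every algebraically closed such field, \eqref{top} holds for both $n=2k+1$ and $n=2k$.
\end{Corollary}

\begin{proof}
Only $n=2k$ remains to be treated. Write $f=\Li_{k;1,\dots,1}$, of depth $k$. By \eqref{cobr}, the component of $\Delta$ in $(\cL_{2k}/\cD_{k-1})\otimes\cL_1$ vanishes on $\cD_{k-1}$. It sends $G(a_1,\dots,a_k)$ to $\pm f(a_1,\dots,a_k)\otimes(a_1\cdots a_k)$.

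Apply this component to $G(y^+,a_2,\dots,a_{k-1},u)$ over $F(x,y)$, with $a_j\in F^\times$. For $u=\{x\}+\{1-x\}$, take the order of the second factor at $x=0$. This gives $f(y^+,a_2,\dots,a_{k-1},x)\in\cD_{k-1}$. For $u\in R_2(F)$, take the order at $y=0$. This gives $f(y^-,a_2,\dots,a_{k-1},u)\in\cD_{k-1}$.

After specialisation, these two statements show that $f$ satisfies the five-term relation in its last argument modulo $\cD_{k-1}$. This is \cite[Conjecture~1.3]{MR}, to which \eqref{top} reduces in weight $2k$.
\end{proof}

\end{document}
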